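\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Int{{\rm Int}\,}
\def\pos{{\rm pos}\,}

\begin{document}

\title{TOROIDAL ATTRACTORS AND THE ENTROPY OF HOMEOMORPHISMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montealegre Mac\'ias and S\'anchez-Gabites proved that a $C^\infty$ diffeomorphism of $\RR^3$ has entropy at least $\log d$ on a toroidal attractor of geometric degree $d$. They left open whether smoothness is needed. Using an interlacing theorem for arbitrary unknotted patterns, we prove the same sharp bound for all homeomorphisms when the attractor is one-dimensional. In particular, every homeomorphism of $\RR^3$ that has the Whitehead continuum as an attractor has entropy at least $\log 2$ on it. For attractors of any dimension, we show that the dynamics cannot have finite order when $d\geq 2$.
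\end{abstract}
\maketitle

\section{Introduction}

Montealegre Mac\'ias and S\'anchez-Gabites \cite{MS24} found that the way an attractor is embedded in $\RR^3$ can force entropy. Suppose that an attractor $K$ of $f$ has a neighborhood basis of solid tori. Then $f$ multiplies geometric indices by an integer $d$, its geometric degree. They proved that $h(f|K)\geq\log d$ when $f$ is a $C^\infty$ diffeomorphism. The proof uses Yomdin's inequality \cite{Yom87}, which is false for homeomorphisms, and the role of smoothness is left open in \cite[Section 6]{MS24}.

For homeomorphisms, Averna, Barge, and S\'anchez-Gabites \cite{ABS26} recently obtained lower bounds from the \v{C}ech cohomology of $K$. These bounds give nothing for the Whitehead continuum, which has the shape of a point. Two questions remain:
\begin{enumerate}
\item[1)] Must a homeomorphism with the Whitehead continuum as an attractor have positive entropy?
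\item[2)] Does the bound $h(f|K)\geq\log d$ hold for homeomorphisms?
\end{enumerate}
The first question has a positive answer. So does the second for every one-dimensional toroidal attractor, however it is embedded (Theorem \ref{Main}). The proof also covers higher-dimensional attractors satisfying a pinching condition. We do not settle the second question for the remaining attractors of dimension two or three. For those we prove only that $f|K$ cannot have finite order when $d\geq2$ (Theorem \ref{Periodic}).

In place of Yomdin's inequality we use interlacing theory. It was introduced in \cite{Wri89} and \cite{AS89}, and Garity, Repov\v{s}, and Wright \cite{GRW18} used it to obstruct the double 3-space property. Their argument rests on two facts. Compactness bounds the number of meridional disks with holes that can alternate between two disjoint sets, while passing to an inner torus multiplies this number. We use the first fact to put a one-dimensional coordinate on a solid torus. We extend the second to all unknotted patterns, with a bound on the number of folds. This makes $f$ expand the coordinate and produces a horseshoe.

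\section{Definitions and Preliminaries}

Solid tori and surfaces are smooth, except for their images under homeomorphisms. A loop in a solid torus is \emph{essential} if it is not null-homotopic. Homeomorphisms of $\RR^3$ can be approximated by diffeomorphisms, and homeomorphic pairs of smooth solid tori are diffeomorphic \cite{Moi77,Mun60}. If $f(T)\subset\Int T$ and $g$ is close enough to $f$ near $T$, then the pairs $(T,g(T))$ and $(T,f(T))$ are homeomorphic \cite{EK71}.

We write $h$ for topological entropy. For a continuous self-map $f$ of a compact metric space $X$, we have $h(f^m)=m\,h(f)$, and $h(f)$ equals the entropy of $f$ on $\bigcap_n f^n(X)$. See \cite{Wal82}.

\begin{definition}
For solid tori $T'\subset\Int T$, the \emph{geometric index} $N(T',T)$ is the least number of points in which a meridional disk of $T$ meets a core of $T'$.
\end{definition}

We need three results of Schubert \cite{Sch53,Sch54}.
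\begin{itemize}
\item $N(T',T)=0$ if and only if $T'$ lies in a ball in $T$.
\item $N(T'',T)=N(T'',T')\cdot N(T',T)$ for nested solid tori.
\item If $T\subset\RR^3$ is knotted, the bridge number of $T'$ is at least $N(T',T)$ times that of $T$.
\end{itemize}

\textbf{Note:} Let $f$ be a homeomorphism of $\RR^3$ with $f(T)\subset\Int T$ and $N(f(T),T)\geq2$. Since $T$ and $f(T)$ have the same bridge number, $T$ is unknotted. Hence so is every $f^n(T)$.

\begin{definition}
A compact set $K\subset\RR^3$ is \emph{toroidal} if it is not cellular and has a nested neighborhood basis of solid tori $V_0\supset V_1\supset\cdots$. After dropping finitely many terms, all the indices $N(V_{i+1},V_i)$ are nonzero. A \emph{prime divisor} of $K$ is a prime that divides infinitely many of them. The set $K$ is an \emph{attractor} of $f$ if $f(K)=K$ and $K$ has a neighborhood $U$ such that every neighborhood of $K$ contains $f^n(U)$ for all large $n$.
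\end{definition}

The following lemma defines the \emph{geometric degree} $d$ of \cite{MS24}. See also \cite{BS19}.

\begin{lemma}\label{Degree}
Let $K$ be a toroidal attractor of a homeomorphism $f$ of $\RR^3$. There is a positive integer $d$, divisible by every prime divisor of $K$, such that $N(f^m(V_i),V_i)=d^m$ whenever $f^m(V_i)\subset\Int V_i$.
\end{lemma}

{\sc Proof.}
Put $d(f)=N(f(V'),V_i)/N(V',V_i)$, where $V'$ is a sufficiently small solid torus neighborhood of $K$. By multiplicativity, this is a positive rational number independent of $V'$ and $i$, and $d(f^m)=d(f)^m$. If $f^m(V_i)\subset\Int V_i$, then $d(f^m)=N(f^m(V_i),V_i)$. This happens for suitable $i$ and $m$, so $d(f)$ is an integer. Given a prime divisor $p$, take $i$ large, then $j$ with $p\mid N(V_j,V_i)$, then $m$ with $f^m(V_i)\subset\Int V_j$. This gives $p\mid d(f)^m$.
\qed

\begin{definition}
A \emph{wall} in a solid torus $T$ is a properly embedded disk with holes that does not separate $T$.
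\end{definition}

\begin{lemma}\label{Dual}
Let $F$ be a compact, two-sided, properly embedded surface in $T$.
\begin{enumerate}
\item If $F$ meets every essential loop, then it has a nonseparating component.
\item If $F$ has a nonseparating component, then some loop in $\Int T$ crosses each nonseparating component once and misses the other components. This loop generates $\pi_1(T)$.
\end{enumerate}
\end{lemma}

{\sc Proof.}
The group $\pi_1(T)=\ZZ$ maps onto the fundamental group of the dual graph of $F$. So this graph has at most one cycle, and the edges of the cycle are the nonseparating components. If there is no cycle, then $\pi_1(T)$ is generated by the images of the groups of the complementary regions, and one of these regions contains an essential loop. If there is a cycle, take a loop that follows it.
\qed

\medskip
Let $\widetilde T=B^2\times\RR$ be the universal cover of $T$. A wall represents a generator of $H_2(T,\partial T)$, so its lifts are compact and separate the two ends of $\widetilde T$. For disjoint lifted walls, write $X<Y$ if $Y$ lies on the positive side of $X$. This is a partial order in which any two disjoint lifted walls are comparable.

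\begin{lemma}\label{Pullback}
Let $g:T\to\Int T$ be a smooth embedding with lift $\tilde g$. Let $X$, $X'$, and $G$ be lifted walls, where $G$ projects to a wall transverse to $g(\partial T)$. Suppose that $X\cap X'=\emptyset$ and that $\tilde g(X)$ and $\tilde g(X')$ lie on opposite sides of $G$. Then some component of $\tilde g^{-1}(G)$ is a lifted wall between $X$ and $X'$.
\end{lemma}

{\sc Proof.}
The surface $\tilde g^{-1}(G)$ separates $X$ from $X'$. Its dual graph is a tree, so a single component separates $X$ from $X'$. That component lies in the compact region between them, and therefore separates the ends of $\widetilde T$. It projects homeomorphically to a nonseparating planar surface in $T$.
\qed

\section{Interlacing Theory}

\begin{definition}
A \emph{stack} in $T$ is a family of $k$ disjoint walls. We number their lifts $\cdots<F_0<F_1<\cdots$, so that the generating deck transformation takes $F_i$ to $F_{i+k}$. Given disjoint sets $\mathcal A,\mathcal B\subset T$, a stack is an \emph{interlacing} if its walls lie alternately in $\mathcal A$ and $\mathcal B$. Walls in $\mathcal A$ are \emph{red}, and walls in $\mathcal B$ are \emph{blue}.
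\end{definition}

Suppose that $\mathcal A$ and $\mathcal B$ are a positive distance apart. A core of $T$ can alternate between them only boundedly often. So, as in \cite[Section 4]{GRW18}, if there is an interlacing then there is one with the largest possible number $k$ of walls. Fix such an interlacing $(F_i)$.

A red or blue lifted wall $X$ misses every $F_i$ of the other color. Hence there is a unique integer $i=\pos X$ such that $F_i$ has the color of $X$ and $F_{i-1}<X<F_{i+1}$. We call $i$ the \emph{position} of $X$.

\begin{lemma}[\textbf{Position Lemma}]\label{Position}
If $X<Y$ are red or blue lifted walls, then $\pos X\leq\pos Y$. The inequality is strict if $X$ and $Y$ are lifts of walls of one interlacing.
\end{lemma}

{\sc Proof.}
Let $i=\pos Y$. If $\pos X\geq i+2$, then $Y<F_{i+1}<X$, which is false. If $\pos X=i+1$, then $F_i<X<Y<F_{i+1}$, and these four walls alternate in color. This gives an interlacing with $k+2$ walls, contrary to maximality. For the last assertion, consecutive walls of an interlacing have different colors, so their positions have different parity.
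\qed

\begin{definition}
Let $\widehat T\cong S^1\times S^2$ be the double of $T$. The \emph{planar index} of $T'\subset\Int T$ is the least number of points in which a nonseparating sphere in $\widehat T$ meets a core of $T'$.
\end{definition}

The Appendix compares the planar index with the geometric index.

\begin{definition}
Let $(F_i)$ be a stack of $k$ walls, and let $a<b<a+k$ be integers. A \emph{pass over $[a,b]$} of a loop $\gamma$ is a subarc with a lift that joins $F_a$ to $F_b$ and otherwise lies strictly between them.
\end{definition}

\begin{theorem}[\textbf{Interlacing Theorem for an Unknotted Pattern}]\label{Interlacing}
Let $T'\subset\Int T$ be unknotted solid tori in $\RR^3$ with $N(T',T)\geq2$ and planar index $\Lambda$. There is a positive integer $C$, depending only on the pair $(T,T')$, with the following property. Let $F$ be the union of a stack of $k>C$ walls transverse to $\partial T'$. Then $F\cap T'$ has a component that does not separate $T'$. Moreover, let $\gamma\subset\Int T'$ be a loop given by Lemma \ref{Dual}(2) for $F\cap T'$. Then there are at most $C$ intervals $[a,b]$, called \emph{runs}, with disjoint interiors modulo $k$, such that:
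\begin{enumerate}
\item all but at most $C$ residues modulo $k$ are interior points of runs, and
\item $\gamma$ has at least $\Lambda$ passes over each run.
\end{enumerate}
\end{theorem}

{\sc Proof.}
Let $E=\widehat T-\Int T'$. By Lemma \ref{Exterior}, $E$ is irreducible and has incompressible boundary. The Kneser--Haken finiteness argument \cite[Chapter III]{Jac80} gives a constant $H\geq1$ with the following property. When $E$ is cut along disjoint, two-sided, incompressible and $\partial$-incompressible surfaces, all but at most $H$ of the pieces are $I$-bundles whose $\partial I$-bundles are the copies of the cutting surfaces. Put $C=2H+2$.

The boundary curves of a wall are meridians or are trivial in $\partial T$. So the walls can be capped off in the other half of $\widehat T$ to give disjoint nonseparating spheres. Give the region between the $i$-th and $(i+1)$-st spheres the label $i\in\ZZ/k$.

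More generally, a \emph{labelled system} is a union $\Sigma$ of finitely many disjoint spheres in $\widehat T$, with a label in $\ZZ/k$ for each complementary region. We require that labels change by $\pm1$ across each sphere, and that they wind once around $\ZZ/k$ along a generator of $\pi_1(\widehat T)$. A sphere between the labels $i-1$ and $i$ has \emph{level} $i$. The number of passes of a loop over $[a,b]$ can be read off from the cyclic sequence of labels along it, and we use this to count passes in any labelled system. Surgery along a disk that meets $\Sigma$ only in its boundary gives a new labelled system, with labels changed only near the disk. We keep all spheres produced by surgery.

\emph{Step 1.} Remove the curves of $\Sigma\cap\partial T'$ that are trivial in $\partial T'$ by surgery along innermost disks of $\partial T'$. Inside $T'$, this only caps off boundary curves of components, close to $\partial T'$. It does not change which components are nonseparating, or the labels along $\gamma$.

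Some sphere of $\Sigma$ is nonseparating. It cannot lie in $E$ or in $T'$, since both are irreducible. An innermost disk on it compresses $\partial T'$, and so must be a meridional disk of $T'$. This proves that $F\cap T'$ has a nonseparating component. It also shows that all remaining curves of $\Sigma\cap\partial T'$ are meridians.

\emph{Step 2.} We replace $\gamma$ by a core. The loop $\gamma$ runs once around the only cycle in the dual graph of $\Sigma\cap T'$. Take a longitude in $\partial T'$ that meets each curve of $\Sigma\cap\partial T'$ once. Its edge path reduces to the same cycle by cancelling backtracks one at a time. Each cancellation pairs two meridians in the boundary of one component of $\Sigma\cap T'$. Only previously paired meridians lie between the two.

Delete $\Sigma\cap\Int T'$. Join each pair of meridians by an annulus close to $\partial T'$, and fill each unpaired meridian with a standard meridional disk. These annuli and disks can be taken disjoint. Each component of $\Sigma\cap T'$ has been replaced by annuli and disks with the same boundary. Since the complement of a disk with holes in a sphere is a union of disks, the new surface again consists of spheres.

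The labels just before and just after a cancelled pair agree, so the labels in $E$ extend over $T'$. Shrink $T'$ slightly so that it misses the annuli. Now $\Sigma$ meets $T'$ in standard meridional disks, and the core of $T'$ has the same sequence of labels as $\gamma$.

\emph{Step 3.} Perform surgery in $E$ until every component of $\Sigma\cap E$ with boundary is incompressible. This process ends, since each surgery divides the boundary curves of one component into two nonempty sets.

Lift the labels to integers on the universal cover of $\widehat T$. Take a line that crosses each lifted sphere separating the two ends once, and misses the other spheres. Along this line the labels go from $-\infty$ to $\infty$ in unit steps. Let $S_i$ be the first sphere of level $i$ that it meets. The $S_i$ occur in order, and the deck transformation takes $S_i$ to $S_{i+k}$. They project to $k$ disjoint nonseparating spheres in $\widehat T$, each meeting the core of $T'$ at least $\Lambda$ times.

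\emph{Step 4.} These $k$ spheres meet $E$ in connected incompressible surfaces. None of the surfaces is a boundary-parallel annulus, because the spheres are nonseparating. Since $\partial E$ is a torus, the surfaces are therefore $\partial$-incompressible. They cut $E$ into $k$ pieces, of which all but at most $H$ are products between consecutive surfaces.

Call a piece exceptional if it is not a product. If all are products, declare one piece exceptional. Let the runs correspond to the maximal strings of consecutive nonexceptional pieces. Then (1) holds. If $[a,b]$ is a run, the product structure shows that each point where the core meets $S_a$ begins an arc of the core that continues to $S_b$. These arcs are disjoint, and each contains a pass over $[a,b]$. By Step 2, this proves (2).
\qed

\medskip
\textbf{Note:} For McMillan links, \cite[Theorem 5.3]{GRW18} gives an explicit linear lower bound for the interlacing number of the inner torus. Related functions for other links are studied in \cite{KP14}. The feature of Theorem \ref{Interlacing} that we need is that the number of runs does not depend on $k$.

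\section{Independent Walls Force Entropy}\label{EntropySec}

In this section $f$ is a homeomorphism of $\RR^3$ with $f(T)\subset\Int T$ and $N(f(T),T)\geq2$.

\begin{definition}
The pair $(f,T)$ has \emph{independent walls} if for all positive integers $k$ and $J$ there are walls $G_1,\dots,G_k$ in $T$ such that
\[
f^{-i}(G_a)\cap f^{-j}(G_b)\cap T=\emptyset\qquad\text{whenever } a\neq b\text{ and }0\leq i,j\leq J.
\]
\end{definition}

Different preimages of the same wall are allowed to meet.

\begin{lemma}\label{Horseshoe}
Suppose that $(f,T)$ has independent walls and that $f(T)$ has planar index $\Lambda\geq54$ in $T$. Then $h(f|T)\geq\log(\Lambda/18)$.
\end{lemma}

The proof occupies the next three subsections.

\subsection{Setup}
Let $C$ be the constant of Theorem \ref{Interlacing} for the pair $(T,f(T))$. Put
\[
c=\Lambda C,\qquad \ell_t=100C\,(100c)^t\quad(0\leq t\leq c),\qquad J=10\,\ell_c .
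\]
Choose a stack $\mathbf G_0$ of $8C$ walls that are independent for this $J$. Color them alternately red and blue. Let $A$ be the union of the sets $f^{-j}(G)\cap T$, for $G$ red and $0\leq j\leq J$. Define $B$ in the same way from the blue walls. The compact sets $A$ and $B$ are disjoint. Choose relatively open neighborhoods $\mathcal A$ and $\mathcal B$ of them in $T$ whose distance exceeds some $\delta>0$.

Next choose a diffeomorphism $g$ so close to $f$ that:
\begin{itemize}
\item $g(T)\subset\Int T$, and $(T,g(T))$ is homeomorphic to $(T,f(T))$;
\item for $x\in T$, the segment from $g(x)$ to $f(x)$ lies in $T$ and has length less than $\delta$;
\item for $G\in\mathbf G_0$ and $0\leq j\leq J$, the set $g^{-j}(G)\cap T$ lies in $\mathcal A$ if $G$ is red and in $\mathcal B$ if $G$ is blue.
\end{itemize}
Choose lifts $\tilde f$ and $\tilde g$ related by the homotopy along these segments. After a small perturbation, the walls of $\mathbf G_0$ are transverse to $g^j(\partial T)$ for $1\leq j\leq J$.

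Let $(F_i)$ be an interlacing for $(\mathcal A,\mathcal B)$ with the largest possible number $k$ of walls, perturbed to be transverse to $g(\partial T)$. Then $k\geq8C$. All positions refer to $(F_i)$.

\subsection{Construction}
Apply Theorem \ref{Interlacing} to $(F_i)$ and $T'=g(T)$. Select exactly $\Lambda$ passes over each run, and pull them back by $g$. We obtain at most $c$ arcs in $T$ with disjoint interiors. Each lift of one of these arcs joins lifted walls $X$ and $X'$ with
\[
\tilde g(X)\subset F_a,\qquad \tilde g(X')\subset F_b,
\]
where $[a,b]$ is a translate of a run by a multiple of $k$. Call the compact region $L$ between $X$ and $X'$ a \emph{lap}. The loop of Lemma \ref{Dual}(2) crosses the walls in their cyclic order. So the laps have disjoint interiors and are linearly ordered in $\widetilde T$. They form at most $c$ orbits under the deck group.

Let $G$ be a red or blue lifted wall with $a<\pos G<b$, whose projection is transverse to $g(\partial T)$. Then $F_a<G<F_b$. By Lemma \ref{Pullback}, some components of $\tilde g^{-1}(G)$ are lifted walls between $X$ and $X'$. Let $\varphi_L(G)$ be the one nearest to $X$. We call it the \emph{child} of $G$ in $L$, and call $G$ its \emph{parent}.

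If $G<G'$, then Lemma \ref{Pullback}, applied to $X$ and $\varphi_L(G')$, shows that $\varphi_L(G)$ lies between $X$ and $\varphi_L(G')$. So $\varphi_L$ is strictly monotone. The construction commutes with deck transformations. Hence a wall of $T$ whose position is interior to a run has $\Lambda$ children in $T$.

We now define interlacings $\mathbf G_1,\dots,\mathbf G_J$. Each wall of $\mathbf G_j$ will be a component of $g^{-j}(G)\cap T$ for some $G\in\mathbf G_0$, and so will have the color of $G$. Let $k_j$ be the number of walls in $\mathbf G_j$.

Suppose that $\mathbf G_j$ is defined, with $j<J$ and $k_j>2C$. By Lemma \ref{Position}, its walls have distinct positions modulo $k$. So all but at most $C$ of them have $\Lambda$ children. These children are disjoint, and within each lap they alternate in color. Thus at most $c$ adjacent pairs of children have the same color. Deleting at most $c$ children gives an interlacing $\mathbf G_{j+1}$ with
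\[
\Lambda(k_j-2C)\leq k_{j+1}\leq\Lambda k_j .
\]
Since $k_0=8C$, it follows that
\begin{equation}\label{Count}
4C\leq\Lambda^{-j}k_j\leq8C
\end{equation}
at every stage. In particular, the construction can be continued up to $j=J$.

Give each wall of $\mathbf G_j$, and each of its lifts, the \emph{weight} $\Lambda^{-j}$. Walls of different generations are counted separately. The \emph{mass} of a set of integers is the total weight of the lifted walls whose positions belong to it. The mass of a lap is the total weight of the children in it that were not deleted. We record three facts.
\begin{itemize}
\item Each integer has mass at most $\sum_j\Lambda^{-j}\leq2$, by Lemma \ref{Position}.
\item A period of $k$ consecutive integers has mass at least $4C(J+1)\geq10\,\ell_c$, by (\ref{Count}).
\item The walls of $\mathbf G_0$ contribute $8C$ to the mass of a period. Every other weighted wall is a child in a lap, and its parent has $\Lambda$ times its weight.
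\end{itemize}

\subsection{The Horseshoe}
The $c+1$ intervals $(\ell_t/10c,\,10\,\ell_t]$ are disjoint, and the laps have at most $c$ different masses. So we can choose $\ell=\ell_t$ such that every lap is either \emph{small}, with mass at most $\ell/10c$, or \emph{large}, with mass greater than $10\ell$.

Partition $\ZZ$, periodically with period $k$, into intervals of mass between $\ell$ and $3\ell$. Call these \emph{blocks}. Each block is shorter than a period. For a block $[u,v]$, project the closed region between $F_u$ and $F_v$ to $T$, and call the image a \emph{slab}. This gives finitely many disjoint compact slabs. A path \emph{crosses} the slab if it has a lift in that region joining $F_u$ to $F_v$.

Fix a block $[u,v]$. Consider the weighted lifted walls that are children and have positions in $[u+1,v-1]$. Their total weight is at least $\ell-4-8C$. Small laps account for at most $\ell/10$ of it.

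At most two large laps contribute. Indeed, if three did, Lemma \ref{Position} would put the position of every child in the middle lap in $[u,v]$. That lap would then have mass at most $3\ell$. Since $\ell\geq100C$, some single lap $L$ contributes weight at least
\[
\tfrac12\bigl(\ell-4-8C-\ell/10\bigr)\geq\ell/3 .
\]
The parents of these children have total weight at least $\Lambda\ell/3$. Let $i'$ and $i''$ be the least and greatest positions of these parents. The interval $[i',i'']$ lies in a translate of a run and has mass at least $\Lambda\ell/3$.

Let $\sigma$ be a path in $\widetilde T$ joining $F_u$ to $F_v$. It meets all the children just considered. So $\tilde g\circ\sigma$ meets a lifted wall of position $i'$ and one of position $i''$. A wall of position $i$ is more than $\delta$ away from $F_{i-1}$ and $F_{i+1}$, because they have the other color. Therefore $\tilde f\circ\sigma$ contains a point below $F_{i'+1}$ and a point above $F_{i''-1}$.

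The interval $[i'+1,i''-1]$ has mass at least $\Lambda\ell/3-4$. So the number of whole blocks it contains is at least
\[
\frac{\Lambda\ell/3-4-6\ell}{3\ell}\geq\frac\Lambda9-3\geq\frac\Lambda{18}.
\]
These blocks are distinct modulo $k$, and they do not depend on $\sigma$. Thus each slab $R$ has at least $\Lambda/18$ successors $R'$ with the following property: every path crossing $R$ has a subpath whose image under $f$ crosses $R'$.

There are at least $(\Lambda/18)^{n-1}$ sequences of slabs $R_0,\dots,R_{n-1}$ in which each is a successor of the one before. For each sequence, taking successive subpaths gives a point $x$ with $f^i(x)\in R_i$ for $0\leq i<n$. If $\varepsilon$ is less than the distance between any two slabs, these points are $(n,\varepsilon)$-separated. Hence $h(f|T)\geq\log(\Lambda/18)$, which proves Lemma \ref{Horseshoe}.
\qed

\subsection{Main Result on Independent Walls}

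\begin{theorem}\label{Criterion}
Let $f$ be a homeomorphism of $\RR^3$ with $f(T)\subset\Int T$ and $N=N(f(T),T)\geq2$. Put $K=\bigcap_nf^n(T)$. If $(f,T)$ has independent walls, then $h(f|K)\geq\log N$.
\end{theorem}

{\sc Proof.}
For each $r\geq2$, the pair $(f^r,T)$ also has independent walls. By Lemma \ref{Planar}, applied to a smooth approximation of $f$, the planar index of $f^r(T)$ in $T$ is at least $N^{r-1}$. For large $r$, Lemma \ref{Horseshoe} gives
\[
r\,h(f|K)=h(f^r|T)\geq(r-1)\log N-\log18 .
\]
Divide by $r$ and let $r\to\infty$.
\qed

\section{One-Dimensional Toroidal Attractors Satisfy the Entropy Bound}

Let $f$ and $T$ be as in Section \ref{EntropySec}. Put $T_n=f^n(T)$ and $K=\bigcap_nT_n$. Let $\varepsilon_0$ be the distance from $T_1$ to $\partial T$.

\begin{lemma}\label{Large}
For $n\geq1$, every essential loop in $T_n$ has diameter at least $\varepsilon_0$.
\end{lemma}

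{\sc Proof.}
A smaller loop lies in the interior of a round ball in $\Int T$. Perturb it to a smooth simple closed curve in $\Int T_n$, and thicken it to a solid torus in that ball. This torus has nonzero index in $T_n$, because the loop is essential. By multiplicativity it has nonzero index in $T$, which is a contradiction.
\qed

\begin{definition}
The pair $(f,T)$ is \emph{pinched} if for every $\varepsilon>0$ there are $n\geq1$ and a set of diameter less than $\varepsilon$ that meets every essential loop in $T_n$.
\end{definition}

\begin{lemma}\label{OneDim}
If $K$ is one-dimensional, then $(f,T)$ is pinched.
\end{lemma}

{\sc Proof.}
Let $\varepsilon<\varepsilon_0$. Cover $K$ by finitely many open subsets $U_i$ of $\RR^3$ of diameter less than $\varepsilon$, no three of which meet. Choose $n\geq1$ with $T_n\subset\bigcup U_i$. Let $(\rho_i)$ be a partition of unity on $T_n$ subordinate to this cover, and let $u:T_n\to\RR/\ZZ$ be a homotopy equivalence.

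By Lemma \ref{Large}, $u$ lifts to a real function $u_i$ on $U_i\cap T_n$. For $i<j$, define $v_{ij}:T_n\to\RR/\ZZ$ to be $\rho_j(u_i-u_j)$ on $U_i\cap U_j\cap T_n$ and zero elsewhere. This map is continuous, since $u_i-u_j$ is an integer and $\rho_j$ equals $0$ or $1$ near the frontier of $U_i\cap U_j$ in $T_n$. We have
\[
u-\sum_i\rho_iu_i=\sum_{i<j}v_{ij}\pmod\ZZ .
\]
So some $v_{ij}$ is not null-homotopic. It then has nonzero degree on every essential loop in $T_n$. Every such loop therefore meets $U_i\cap U_j$.
\qed

\medskip
The next lemma obtains walls from spheres, as in \cite[Section 5]{GRW18}.

\begin{lemma}\label{Pinched}
If $(f,T)$ is pinched, then it has independent walls.
\end{lemma}

{\sc Proof.}
By compactness, there is a point $p$ such that each neighborhood of $p$ contains a compact set meeting every essential loop in some $T_n$ with $n\geq1$.

Fix $k$ and $J$. Choose closed round balls $B_0\supset B_1\supset\dots\supset B_k$ centered at $p$, with strictly decreasing radii and with the diameter of $B_0$ less than $\varepsilon_0$. We choose them inductively, subject to two conditions. First, each $\partial B_a$ misses the finite set $\{f^j(p):|j|\leq J\}$. Second, $B_{a+1}$ is so small that $f^j(B_{a+1})$ misses $\partial B_1,\dots,\partial B_a$ for $|j|\leq J$. Then
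\begin{equation}\label{Apart}
f^j(\partial B_a)\cap\partial B_b=\emptyset\qquad\text{for distinct }a,b\geq1\text{ and }|j|\leq J.
\end{equation}

Choose $n\geq1$ and a compact set $Z\subset\Int B_k$ that meets every essential loop in $T_n$. By Lemma \ref{Large}, each such loop also leaves $B_0$. So every essential loop in $T$ meets $f^{-n}(Z)$ and leaves $f^{-n}(B_0)$.

Approximate $f^{-n}$ by a diffeomorphism. This gives smooth spheres $S_1,\dots,S_k$, transverse to $\partial T$, with $S_a$ close to $f^{-n}(\partial B_a)$. For a close enough approximation, each $S_a$ separates $f^{-n}(Z)$ from the complement of $f^{-n}(B_0)$. The $S_a$ also satisfy (\ref{Apart}), since $f$ commutes with $f^{-n}$. Thus $S_a$ meets every essential loop in $T$. By Lemma \ref{Dual}(1), $S_a\cap T$ contains a wall $G_a$. These walls are independent.
\qed

\begin{theorem}\label{Main}
Let $K$ be a one-dimensional toroidal attractor of a homeomorphism $f$ of $\RR^3$, with geometric degree $d$. Then $h(f|K)\geq\log d$.
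\end{theorem}

{\sc Proof.}
We may assume that $d\geq2$. Choose $T=V_i$ and $m$ such that $f^m(T)\subset\Int T$ and $\bigcap_nf^{mn}(T)=K$. Then $N(f^m(T),T)=d^m$ by Lemma \ref{Degree}. By Lemmas \ref{OneDim} and \ref{Pinched}, $(f^m,T)$ has independent walls. Theorem \ref{Criterion} gives $m\,h(f|K)\geq m\log d$.
\qed

\medskip
\textbf{Note:} The same proof works in any dimension when $(f^m,T)$ is pinched. The bound is sharp, since the standard $d$-adic solenoid attractor has geometric degree $d$ and entropy $\log d$.

\begin{corollary}
Let $K$ be a one-dimensional toroidal set with distinct prime divisors $p_1,\dots,p_s$. Every homeomorphism of $\RR^3$ that has $K$ as an attractor has entropy at least $\log(p_1\cdots p_s)$ on $K$. For the Whitehead continuum, the entropy is at least $\log2$.
\end{corollary}

{\sc Proof.}
Combine Theorem \ref{Main} with Lemma \ref{Degree}. The Whitehead continuum is the one-dimensional intersection of a sequence of solid tori, each of index $2$ in the preceding one.
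\qed

\begin{theorem}\label{Periodic}
Let $K$ be a toroidal attractor, of any dimension, of a homeomorphism $f$ of $\RR^3$. If the geometric degree is at least $2$, then $f|K$ does not have finite order.
\end{theorem}

{\sc Proof.}
Suppose that it does. After passing to a power, $f|K$ is the identity, $f(T)\subset\Int T$, $K=\bigcap_nT_n$, and $N(f(T),T)\geq2$.

Fix $k$ and $J$. Take meridional disks $D_1,\dots,D_k$ of $T$ whose mutual distances exceed $4\eta$, for some $\eta>0$. Choose $n\geq1$ so large that $f^j$ moves points of $T_n$ less than $\eta$ for $0\leq j\leq J$. Let $g$ be a diffeomorphism within $\eta$ of $f^n$ on $T$. We may assume that $g(T)\subset\Int T$, that $g(T)$ has nonzero index in $T$, and that $g(\partial T)$ is transverse to the disks.

Each $D_a$ meets every essential loop in $g(T)$. So $g^{-1}(D_a)\cap T$ contains a wall $G_a$, by Lemma \ref{Dual}(1). If $x\in T$ and $f^j(x)\in G_a$ with $0\leq j\leq J$, then $f^n(x)$ is within $2\eta$ of $D_a$. Hence the $G_a$ are independent. Theorem \ref{Criterion} now gives $h(f|K)>0$, which is impossible for the identity.
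\qed

\section{Questions and Acknowledgments}

Dimension enters the proof of Theorem \ref{Main} only through the construction of independent walls. In a thicker attractor, the preimages of two walls may be forced to cross, and then positions are no longer defined.

\begin{question}
Does $h(f|K)\geq\log d$ hold for toroidal attractors of dimension two or three that are not pinched?
\end{question}

\begin{question}
Does Theorem \ref{Main} hold for embeddings $T\to\Int T$ that do not extend to homeomorphisms of $\RR^3$? In that case the pattern may be knotted, and the Appendix does not apply.
\end{question}

\begin{question}
Is there a corresponding bound for attractors defined by handlebodies of higher genus?
\end{question}

The use of interlacing and of disks with holes comes from \cite{Wri89,AS89,GRW18}, and the geometric degree comes from \cite{MS24}. The weights in Section \ref{EntropySec} are a finite version of the constant slope construction for interval maps of Parry \cite{Par66} and Milnor--Thurston \cite{MT88}. The passage from expansion to a horseshoe is modelled on the work of Misiurewicz \cite{Mis79}.

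\section{Appendix: Planar Index of Unknotted Solid Tori}

We use the following theorem of Gabai \cite[Theorem 1.1]{Gab89}. Let $\kappa$ be a knot in a solid torus that does not lie in a ball, and let $E$ be obtained by a nontrivial surgery on $\kappa$. Then one of the following holds.
\begin{enumerate}
\item $E$ is a solid torus, and $\kappa$ is a $0$-bridge or $1$-bridge braid.
\item $E$ has a closed connected summand whose first homology is finite and nontrivial.
\item $E$ is irreducible and $\partial E$ is incompressible.
\end{enumerate}

\begin{lemma}\label{Exterior}
Let $T'\subset\Int T$ be unknotted solid tori in $\RR^3$ with $N(T',T)\geq2$. Then $E=\widehat T-\Int T'$ is irreducible and has incompressible boundary.
\end{lemma}

\begin{proof}
Let $\kappa$ be the core of $S^3-\Int T$, regarded as a knot in the solid torus $V=S^3-\Int T'$. It does not lie in a ball in $V$, since $N(T',T)\neq0$. The manifold $E$ is obtained from $V$ by surgery on $\kappa$ along the meridian of $T$, and this surgery is nontrivial.

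Case (2) is impossible, because $E\subset S^1\times S^2$ and $H_1(S^1\times S^2)$ is torsion-free. In case (1), $\widehat T=T'\cup E$ is a Heegaard splitting, so the core of $T'$ generates $\pi_1(\widehat T)$. It then has linking number $\pm1$ with $\kappa$. So $\kappa$ is a closed braid with one strand, that is, a core of $V$. This gives $N(T',T)=1$, a contradiction. Hence case (3) holds.
\end{proof}

\begin{lemma}\label{Planar}
Let $T'$ and $T$ be as in Lemma \ref{Exterior}, and let $T''\subset\Int T'$ be a solid torus. Then the planar index of $T''$ in $T$ is at least $N(T'',T')$.
\end{lemma}

\begin{proof}
Let $S$ be a nonseparating sphere in $\widehat T$, transverse to $\partial T'$. Remove the curves of $S\cap\partial T'$ that are trivial in $\partial T'$ by surgery along innermost disks of $\partial T'$, keeping a nonseparating sphere each time. This adds no intersections with the core of $T''$.

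The resulting sphere meets $\partial T'$, since $T'$ and $E$ are irreducible. An innermost disk on it compresses $\partial T'$. By Lemma \ref{Exterior}, it is a meridional disk of $T'$. It therefore meets the core of $T''$ in at least $N(T'',T')$ points.
\end{proof}

\begin{thebibliography}{GRW18}

\bibitem[ABS26]{ABS26} N. Averna, H. Barge, and J. J. S\'anchez-Gabites, \emph{Homotopical lower bounds on the entropy of attractors}, arXiv:2612.02210.

\bibitem[AS89]{AS89} F. D. Ancel and M. P. Starbird, \emph{The shrinkability of Bing--Whitehead decompositions}, Topology 28 (1989), 291--304.

\bibitem[BS19]{BS19} H. Barge and J. J. S\'anchez-Gabites, \emph{The geometric index and attractors of homeomorphisms of $\RR^3$}, arXiv:1909.08425.

\bibitem[EK71]{EK71} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[Gab89]{Gab89} D. Gabai, \emph{Surgery on knots in solid tori}, Topology 28 (1989), 1--6.

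\bibitem[GRW18]{GRW18} D. J. Garity, D. D. Repov\v{s}, and D. G. Wright, \emph{Contractible 3-manifolds and the double 3-space property}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1711.05043.

\bibitem[Jac80]{Jac80} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem[KP14]{KP14} D. Kasprowski and M. Powell, \emph{Shrinking of toroidal decomposition spaces}, Fund. Math. 227 (2014), 271--296.

\bibitem[Mis79]{Mis79} M. Misiurewicz, \emph{Horseshoes for mappings of the interval}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 27 (1979), 167--169.

\bibitem[Moi77]{Moi77} E. E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem[MS24]{MS24} P. Montealegre Mac\'ias and J. J. S\'anchez-Gabites, \emph{Universal bounds on the entropy of toroidal attractors}, arXiv:2403.18780.

\bibitem[MT88]{MT88} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

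\bibitem[Mun60]{Mun60} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem[Par66]{Par66} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. 122 (1966), 368--378.

\bibitem[Sch53]{Sch53} H. Schubert, \emph{Knoten und Vollringe}, Acta Math. 90 (1953), 131--286.

\bibitem[Sch54]{Sch54} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem[Wal82]{Wal82} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem[Wri89]{Wri89} D. G. Wright, \emph{Bing--Whitehead Cantor sets}, Fund. Math. 132 (1989), 105--116.

\bibitem[Yom87]{Yom87} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
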